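# Membrane Creation between Closed Branes in M(atrix) Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the M(atrix) theory description of membrane creation from flat five-branes to closed branes of arbitrary shape, represented by finite matrices. The net number of created membranes is a K-theoretic linking number, exactly at finite $N$, once the branes are separated by an explicit distance of the order of their fuzziness. We prove that the one-loop potential converges at large $N$ to the linearized supergravity integral, with an error bound that stays uniform as the branes pass through each other. The half-integral charge and the linear potential that must be chosen by hand for flat branes are generated by the distant parts of the closed branes. The first is quantized and the second is not. We also find the jump in the force at a simple crossing, and all the level crossings of two coaxial spherical five-branes at finite $N$.

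## 1 Introduction

Certain pairs of branes cannot pass through each other without leaving a third brane stretched between them. This effect, found by Hanany and Witten [1], was traced in [2] to an anomaly and a level crossing. For a D0-brane and a D8-brane it was related in [3,4] to half-integral charges and a linear potential.

Ho and Wu [5] described the effect in M(atrix) theory [6] for two flat longitudinal five-branes. They identified the created membrane with a quantum of a chiral zero mode in the off-diagonal block, and argued that this mode dominates the potential at short distances. Ohta, Shimizu and Zhou [7] obtained the potential at all distances for constant supersymmetric fluxes (see also [8,9]). These calculations use infinite matrices, and they need an extra input. In [5] it is a choice of operator ordering. In [7] it is a bare Chern–Simons term with an accompanying linear potential.

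For finite matrices, Berenstein and Dzienkowski [10] defined a linking number by the signature of the fermion mass matrix in a three-matrix model, and showed that it counts created strings. Karczmarek and Yeh [11] studied the corresponding point probe in higher dimensions. Kabat and Taylor [12,13] matched the one-loop potential of general objects to supergravity, to all orders in the multipole expansion about large separation. That expansion does not reach branes that are linked or touching. Steinacker [14] obtained the supergravity integral on general branes of the IKKT model by a coherent-state approximation. As far as we know, no controlled result covers the crossing of curved branes.

In this paper we treat closed branes given by Toeplitz matrices at level $k$, where $k^{-1/2}$ is the length scale of their fuzziness. We first find all level crossings of two coaxial fuzzy four-spheres (Sec. 2). For arbitrary shapes we then prove an exact formula, eq. (8), for the number of membranes (Sec. 3). At finite $N$ there is no ordering ambiguity, and the half charges appear as two parts of a Gauss integral (Sec. 4). Our main result is the estimate (12), which determines the one-loop potential at all distances, contact included (Sec. 5). From it we derive the force at a crossing, and recover the potential of [5] as one limit of a family of closed five-branes (Sec. 6).

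## 2 Zero Modes between Closed Branes

Take the background $X_i=\mathrm{diag}(A_i,\,B_i+x_i)$, $i=1,\dots,9$, with Hermitian blocks of sizes $N_1$ and $N_2$. The vector $x$ displaces the second brane. We use units in which a longitudinal membrane of length $l$ has energy $l$. The fermions in the off-diagonal block have the one-particle Hamiltonian

$$
H=\gamma^i\otimes K_i,\qquad K_i=A_i\otimes 1-1\otimes B_i^T-x_i, \tag{1}
$$

where the $\gamma^i$ are the $16\times16$ Dirac matrices. When $H$ is invertible we define, following [10],

$$
\nu(x)=\tfrac12\,\mathrm{sig}\,H .
$$

Here $\mathrm{sig}$ is the number of positive eigenvalues minus the number of negative ones.

By a closed brane we mean a compact Kähler manifold $(M_a,\omega_a)$, a holomorphic Hermitian line bundle $L_a$ of curvature $-i\omega_a$, and an arbitrary smooth map $\phi_a:M_a\to\mathbb R^9$. Its matrices are the Toeplitz operators $T(\phi_a^i)=P\phi_a^iP$, where $P$ projects onto holomorphic sections of $L_a^k$. Fuzzy surfaces, their products, and the spherical five-branes of [15] are of this form.

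Transposition replaces $M_2$ by its complex conjugate. Hence

$$
K_i=T(z_i-x_i)\quad\text{on } M=M_1\times\overline{M_2},\qquad z=\phi_1-\phi_2 .
$$

Let $m=\dim_{\mathbb C}M$, let $\omega$ and $L$ be the Kähler form and line bundle of $M$, and put

$$
d\mu=\frac{\omega^m}{(2\pi)^m m!},\qquad r=|z-x|,\qquad d(x)=\min_M r .
$$

Thus $d(x)$ is the distance between the branes.

We use two standard facts [16,17]. For fixed smooth functions $f,g$, we have $\|T(f)\|\le\sup|f|$ and, in operator norm,

$$
T(f)T(g)=T(fg)+O(k^{-1}),\qquad ik[T(f),T(g)]=T(\{f,g\})+O(k^{-1}). \tag{2}
$$

Also, with $|p\rangle$ the normalized coherent state at $p\in M$ and $\rho_k$ the Bergman density,

$$
\begin{gathered}
\mathrm{Tr}\,O=\int\langle p|O|p\rangle\rho_k\,d\mu,\qquad \mathrm{Tr}\,T(f)=\int f\rho_k\,d\mu,\\
\rho_k=k^m\big(1+O(k^{-1})\big),\qquad \langle p|T(f)|p\rangle=f(p)+O(k^{-1}).
\end{gathered} \tag{3}
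$$

The first line is exact, and the second is uniform in $p$.

An example that can be solved completely is a pair of spherical five-branes. Let $\Gamma^a$ be the $4\times4$ Dirac matrices of $SO(5)$, and let $G_a$ be their action on $\mathrm{Sym}^n\mathbb C^4$, $n\ge1$. Take $A=\alpha G$ in the directions $(1,2,3,4,9)$. Take $B^T=\alpha'G'$, at level $n'$, in the directions $(5,6,7,8,9)$, and let $x$ point along the ninth axis. Here $\alpha,\alpha'>0$. For $\alpha=R_1/(n+4)$ the first block is the level-$n$ Toeplitz quantization of the twistor map $\mathbb{CP}^3\to S^4$ of radius $R_1$.

We will show that the only levels that ever reach zero are

$$
E_{\epsilon\epsilon'}=\epsilon\epsilon'(\epsilon n\alpha-\epsilon'n'\alpha'-x),\qquad \epsilon,\epsilon'=\pm1, \tag{4}
$$

each with multiplicity $(n+2)(n'+2)$. With $\Lambda=\sum_{a\le4}\Gamma^a\otimes G_a$, a suitable basis of Dirac matrices gives

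$$
H=\alpha\,\Lambda\otimes1-\alpha'\,\Gamma^5\otimes\Lambda'+(\Gamma^5\otimes\Gamma^5)(\alpha G_5-\alpha'G_5'-x).
$$

Label representations of $\mathrm{Spin}(4)$ by twice their spins. Then $\mathrm{Sym}^n\mathbb C^4=\bigoplus_{j_1+j_2=n}(j_1,j_2)$, with $G_5=j_1-j_2$. In $\mathbb C^4\otimes\mathrm{Sym}^n\mathbb C^4$, the representations $(n+1,0)$ and $(0,n+1)$ occur once. They have dimension $n+2$, and on them $\Gamma^5=\epsilon$, $G_5=\epsilon n$ and $\Lambda=0$. These are the point-probe modes found in [11].

Every other $(j_1,j_2)$ that occurs has $j_1+j_2=n\pm1$, and it occurs once for each sign of $\Gamma^5$. On such a doublet, with $g=j_1-j_2$,

$$
\Gamma^5=\sigma_3,\qquad G_5=g\mp\sigma_3,\qquad \Lambda=\eta\,\sigma_1\quad(\eta\ge0).
$$

The $\mathrm{Spin}(5)$ invariant $\Lambda+\Gamma^5G_5$ therefore has eigenvalues $\sqrt{g^2+\eta^2}\mp1$ and $-\sqrt{g^2+\eta^2}\mp1$.

Under $\mathrm{Spin}(5)$ the space consists of $\mathrm{Sym}^{n+1}$, $\mathrm{Sym}^{n-1}$ and one more irreducible representation, which contains one member of every doublet. The Fierz identity $\Gamma^a\otimes\Gamma^a=1$ on $\mathrm{Sym}^2\mathbb C^4$ gives the eigenvalue $n$ on $\mathrm{Sym}^{n+1}$. The upper doublets have trace $-2$, so the third representation has eigenvalue $-(n+2)$. Thus $\eta^2=(n+1)^2-g^2$ for the upper doublets and $\eta^2=(n+3)^2-g^2$ for the lower ones. Since $|g|\le n-1$, we always have $\eta\ge2$.

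On a product of two doublets, with $\tau_i$ the Pauli matrices of the second,

$$
H=\big(\alpha\eta\,\sigma_1-\alpha'\eta'\sigma_3\tau_1+w\,\sigma_3\tau_3\big)\pm\alpha\tau_3\pm\alpha'\sigma_3,\qquad w=\alpha g-\alpha'g'-x .
$$

The three terms in parentheses anticommute. Their sum has signature zero and a gap of at least $2\sqrt{\alpha^2+\alpha'^2}>\alpha+\alpha'$, which the last two terms cannot close. On the product of a doublet with an unpaired representation, $H=\alpha\eta\sigma_1+w'\sigma_3\pm\alpha$ for some number $w'$, or the analogue with the branes exchanged. This too is invertible with signature zero.

The products of two unpaired representations give (4). Therefore

$$
\nu=-(n+2)(n'+2)\,\mathrm{sign}\,x\quad\text{for } |n\alpha-n'\alpha'|<|x|<n\alpha+n'\alpha', \tag{5}
$$

and $\nu=0$ outside the closure of this range. It is the range in which spheres of radii $n\alpha$ and $n'\alpha'$ are linked.

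## 3 Second Quantization and Linking Number

Let $n_j$ be the occupation numbers of the levels $E_j$ of $H$. The fermion number is $N_F=\sum_j(n_j-\frac12)$, an ordering that we justify in Sec. 4. Filling the negative levels gives $N_F=-\nu$. As in [2,5], particles and holes above this vacuum are membranes of the two orientations.

The operator $N_F$ commutes with the fermion Hamiltonian in any prescribed time-dependent background. If the system starts in the vacuum, then

$$
\#\text{particles}-\#\text{holes}=\nu_{\rm final}-\nu_{\rm initial}, \tag{6}
$$

whatever the speed and however the branes change shape on the way [2,10]. It remains to compute $\nu$.

Let the Ricci form of $M$ satisfy $\mathrm{Ric}\ge c_0\,\omega$, with $k+c_0>0$. Let $\ell(p)$ be the sum of the singular values of $dz$ at $p$. Assume that

$$
\ell(p)<\lambda\,|z(p)-x|\quad\text{for all }p\in M,\qquad \lambda=\sqrt{2(k+c_0)} . \tag{7}
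$$

This holds as soon as $d(x)>\max\ell/\lambda=O(k^{-1/2})$. We claim that **under (7), $H$ is invertible and**

$$
\nu(x)=\int_M e^{k\omega/2\pi}\,\mathrm{Td}(M)\wedge\hat n^*\Omega,\qquad \hat n=\frac{z-x}{r}. \tag{8}
$$

Here $\Omega$ is the volume form of $S^8$ with total volume one, in the orientation fixed by the Dirac matrices.

Relations between a finite signature and an index are familiar from the spectral localizer [18] and from the quantization of vector bundles [19]. For fixed $x$ and $k\to\infty$, eq. (8) should be regarded as an instance of them. What we add is a direct proof under the pointwise condition (7).

Let $D=\sqrt2(\bar\partial+\bar\partial^*)$ act on $(0,\ast)$-forms with values in $L^k\otimes\mathbb C^{16}$. The Bochner–Kodaira–Nakano inequality [17] gives $D^2\ge\lambda^2$ on forms of positive degree. So $\ker D$ consists of the holomorphic sections, and $|D|\ge\lambda$ on its complement. We have $H=PhP$ with $h=\gamma\cdot(z-x)$.

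We will use one observation twice. Let $D'$ be self-adjoint with $|D'|\ge\lambda'$ off its finite-dimensional kernel, and let $P'$ project onto that kernel. If a Hermitian matrix function $a$ satisfies

$$
\|[D',a]\psi\|<\lambda'\|a\psi\|\quad\text{for all nonzero }\psi\in\ker D', \tag{9}
$$

then $P'aP'$ is invertible on $\ker D'$. Indeed, if $P'a\psi=0$, then $\lambda'\|a\psi\|\le\|D'a\psi\|=\|[D',a]\psi\|$, contradicting (9).

First we deform $h$ to $\hat h=h/r$ through $h_s=r^s\hat h$, $0\le s\le1$. The commutator of $D$ with a function is Clifford multiplication $c$ by its differential, so

$$
r^{-s}[D,h_s]=[D,\hat h]+s\,c(d\log r)\,\hat h .
$$

Since $\hat h^2=1$, conjugation by $\hat h$ reverses the first term and preserves the second. The pointwise norm of the right side is thus an even convex function of $s$, and on $[0,1]$ it is largest at $s=1$. There it is at most $\ell/r<\lambda$, by the singular value decomposition of $dz$.

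Hence (9) holds for every $h_s$. It follows that $H$ is invertible and $\mathrm{sig}\,H=\mathrm{sig}\,P\hat hP$. We also learn that $\beta=\|[D,\hat h]\|<\lambda$.

Next we deform the Dirac operator:

$$
D_s=D-\tfrac s2\,(D-\hat hD\hat h),\qquad 0\le s\le1 .
$$

The perturbation is Hermitian, exchanges even and odd forms, and has norm $s\beta/2$. On odd forms, therefore, $|D_s|\ge\lambda-s\beta/2$. The kernel of $D_s$ is then even, its dimension is the index, and the same gap holds on its whole complement. So the kernel projection $P_s$ is continuous in $s$. Moreover,

$$
\|[D_s,\hat h]\|=(1-s)\beta<\lambda-s\beta/2 .
$$

By (9), the signature of $P_s\hat hP_s$ does not depend on $s$.

Finally, $D_1$ commutes with $\hat h$. It is the direct sum of the Dirac operators twisted by the eigenbundles $\mathcal E_\pm$ of $\hat h$, so $\mathrm{sig}\,H$ is the difference of their indices. The $\mathcal E_\pm$ are pullbacks by $\hat n$ of the half-spin bundles of $S^8$, whose Chern characters are $8\pm[\Omega]$. The Atiyah–Singer theorem now gives (8).

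Five-branes are covered by the following situation, which we call the *fibred case*. Suppose that $z=\iota\circ\pi$, where $\pi:M\to S$ is a fibre bundle with fibre $Y$ over a closed connected oriented 8-manifold, and $\iota:S\to\mathbb R^9$ is smooth. Then (8) becomes

$$
\nu=q\,\mathrm{Lk}(x),\qquad q=\int_Y e^{k\omega/2\pi}\,\mathrm{Td}(M)=k^{m-4}\big(q_\infty+O(k^{-1})\big), \tag{10}
$$

where $\mathrm{Lk}(x)$ is the winding number of $\iota$ around $x$. We orient $S$ so that $q_\infty\ge0$. When $S$ is the product of two four-dimensional branes, $\mathrm{Lk}$ is their Gauss linking number.

For $M=S$ we have $q=1$, so one membrane is created per crossing, whatever the shapes and fluxes. For two fuzzy four-spheres, $Y$ is a product of lines in the two copies of $\mathbb{CP}^3$. Each line contributes $\int(k\omega/2\pi+c_1/2)=k+2$. Thus $q=(k+2)^2$, in agreement with (5), and the shift by 2 comes from the Todd class.

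## 4 Half Charges and Operator Ordering at Finite $N$

Since $\mathrm{Tr}\,H=0$,

$$
\sum_jE_jn_j=\sum_jE_j\,(n_j-\tfrac12).
$$

The ordering chosen for the zero mode in [5] therefore coincides with the symmetric ordering when it is applied to all the modes. The fermionic vacuum energy is $-\frac12\mathrm{Tr}|H|$.

The charge is equally unambiguous. The relative $U(1)$ of the two blocks is generated by $\mathrm{diag}(N_2,-N_1)\in su(N)$, with $N=N_1+N_2$. The symmetrically ordered Gauss generators obey the $su(N)$ algebra. Every element of that algebra is a sum of commutators, so no constant can be added to them. A bare Chern–Simons term for this $U(1)$ is thus excluded, and a physical state must contain quanta of net charge $\nu$.

To locate the half charges, consider a *simple contact* in the fibred case. This is a point $x_0$ with a single preimage in $S$, at which $\iota$ is an immersion. Let $e$ be a unit normal to $\iota(S)$ there, and put $x=x_0+se$. The winding number is the normalized solid angle subtended by $\iota(S)$, so it obeys the jump relation for a double layer [20]. For small $s\neq0$, and $k$ large enough for (7),

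$$
\nu=\bar\nu\pm\frac q2\,\mathrm{sign}\,s,\qquad \bar\nu=q\int_S\Big(\frac{\iota-x_0}{|\iota-x_0|}\Big)^{*}\Omega\ \in\ q\big(\mathbb Z+\tfrac12\big).
$$

The second term comes from an arbitrarily small neighbourhood of the contact. It is the fractional fermion number [21] found in [5]. The integral $\bar\nu$ converges absolutely and comes from the rest of the branes. It supplies the half-integral term that had to be added in [7].

## 5 Effective Potential at All Distances

For branes momentarily at rest, the one-loop potential in background Feynman gauge is the sum of zero-point energies [12]:

$$
V_k(x)=\mathrm{Str}\sqrt{\mathcal M},\qquad \mathcal M=K^2+W,\qquad W=J^{ij}\otimes[K_i,K_j]. \tag{11}
$$

Here $K^2=K_iK_i$, and $J^{ij}$ are the generators of $so(9)$ on $\mathbf 9\oplus\mathbf{16}\oplus\mathbf 1$. They are normalized so that $W_{ij}=2[K_i,K_j]$ on $\mathbf 9$ and $\mathcal M=H^2$ on $\mathbf{16}$. The symbol $\mathrm{Str}$ combines the matrix trace with

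$$
\mathrm{str}=\mathrm{tr}_{\mathbf 9}-\tfrac12\mathrm{tr}_{\mathbf{16}}-\mathrm{tr}_{\mathbf 1}.
$$

Near a contact some bosons may be tachyonic. Our estimate holds for either branch of their square roots.

Let $\Pi_{ij}=\{z_i,z_j\}$, with eigenvalues $0,\pm if_1,\dots,\pm if_4$, and define

$$
\Phi=\mathrm{tr}\,\Pi^4-\tfrac14(\mathrm{tr}\,\Pi^2)^2=\sum_jf_j^4-2\sum_{j<l}f_j^2f_l^2 .
$$

Call $x$ *regular* if $dz$ has rank at least 8 wherever $z=x$. This includes every $x$ at which the branes are disjoint. It also includes contacts of two four-dimensional branes whose tangent planes share no direction.

Almost every straight line with a given direction consists entirely of regular points. Indeed, a non-regular point projects to a critical value of the component of $z$ orthogonal to the line, and Sard's theorem applies.

Our main result is that **for every compact set $U$ of regular points there is a constant $C$ such that, for all large $k$ and all $x\in U$,**

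$$
\big|k^{4-m}V_k(x)-V_\infty(x)\big|\le\frac{C}{\sqrt k+k\,d(x)},\qquad V_\infty(x)=-\frac{15}{16}\int_M\frac{\Phi\,d\mu}{|z-x|^7}. \tag{12}
$$

The function $V_\infty$ is the linearized supergravity interaction of [13,14]. The bound includes $d(x)=0$.

In the proof, $C$ denotes constants independent of $k$, $t$ and $x\in U$. Near $z^{-1}(U)$, finitely many charts have eight of the $z_i$ among their coordinates. Hence $\mu\{r\le\varepsilon\}\le C\varepsilon^8$ for all $\varepsilon>0$, and

$$
I(t)\equiv\int e^{-tr^2}d\mu\le C\min(1,t^{-4})\,e^{-td^2/2}. \tag{13}
$$

We will show that for $0<t\le k$,

$$
k^{4-m}\,\mathrm{Str}\,e^{-t\mathcal M}=t^4\Big[\int\Phi\,e^{-tr^2}d\mu+O\Big(\frac{1+t}{k}\,I(t)\Big)\Big]. \tag{14}
$$

The essential feature of (14) is that the error contains $I(t)$. It therefore stays small up to $t\sim k$, even when the branes touch.

We begin with the supersymmetric cancellation, found in [12]. If $a\in so(9,\mathbb C)$ has eigenvalues $0,\pm u_j$ on $\mathbf 9$, then

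$$
\begin{aligned}
\mathrm{str}\,e^a&=2\sum_j\cosh u_j-8\prod_j\cosh\frac{u_j}{2}\\
&=\frac1{16}\Big(\sum_ju_j^4-2\sum_{j<l}u_j^2u_l^2\Big)+O(u^6).
\end{aligned} \tag{15}
$$

By polarization, $\mathrm{str}$ vanishes on symmetrized products of at most three generators. Reordering produces only shorter products, so it vanishes on all products of at most three generators.

The symbol of $kW$ has $u_j=2f_j$. Thus (2) and (15) give $\frac1{4!}\mathrm{str}\,W^4=k^{-4}\big(T(\Phi)+O(k^{-1})\big)$. With $Q=T(r^2)$, eq. (2) also gives

$$
\|W\|\le C/k,\qquad \|[K^2,W]\|\le C/k^2,\qquad \|K^2-Q\|\le C/k .
$$

Jensen's inequality in an eigenbasis of $Q$ yields the Berezin–Lieb bound $\mathrm{Tr}\,e^{-tQ}\le\mathrm{Tr}\,T(e^{-tr^2})$ [22]. For $t\le k$ it follows that

$$
Z(t)\equiv\mathrm{Tr}\,e^{-tK^2}\le C\,\mathrm{Tr}\,e^{-tQ}\le Ck^mI(t).
$$

Now expand $\mathrm{Str}\,e^{-t\mathcal M}$ in a Dyson series in $W$. Since $K^2$ commutes with the $J^{ij}$, the terms of order zero to three vanish identically. To bound the others we use Hölder's inequality for traces:

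$$
\big|\mathrm{Tr}\big(O_0e^{-s_0tK^2}\cdots O_je^{-s_jtK^2}\big)\big|\le Z(t)\prod_i\|O_i\|,\qquad s_i\ge0,\quad\sum_i s_i=1 .
$$

The terms of order five and higher then sum to $O\big((t/k)^5Z(t)\big)$.

In the fourth-order term, move the exponentials to the right with

$$
[e^{-uK^2},W]=-\int_0^ue^{-vK^2}[K^2,W]\,e^{-(u-v)K^2}dv .
$$

By the same inequality, each move costs $O\big((t/k)^5Z(t)\big)$. Replacing $e^{-tK^2}$ by $e^{-tQ}$ with Duhamel's formula costs $O\big((t/k)^5k^mI(t)\big)$. We obtain

$$
\mathrm{Str}\,e^{-t\mathcal M}=\frac{t^4}{k^4}\Big[\mathrm{Tr}\big(T(\Phi)e^{-tQ}\big)+O\big((1+t)k^{m-1}I(t)\big)\Big]. \tag{16}
$$

The remaining trace is evaluated by convexity. Let $Q\psi_j=g_j\psi_j$ with $\psi_j$ orthonormal, and define functions on $M$ by

$$
F_j=e^{-tr^2}-e^{-tg_j}+te^{-tg_j}(r^2-g_j)\ \ge0 .
$$

Then, exactly,

$$
\begin{aligned}
&\mathrm{Tr}\,T(\Phi e^{-tr^2})-\mathrm{Tr}\big(T(\Phi)e^{-tQ}\big)\\
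&\qquad=\sum_j\langle\psi_j,\Phi F_j\psi_j\rangle-t\sum_je^{-tg_j}\big\langle\psi_j,\big(T(\Phi r^2)-T(\Phi)Q\big)\psi_j\big\rangle .
\end{aligned}
$$

By (2), the last term is $O\big(tk^{m-1}I(t)\big)$. Since $F_j\ge0$, the first sum is bounded in modulus by $\sup|\Phi|$ times

$$
\sum_j\langle\psi_j,F_j\psi_j\rangle=\mathrm{Tr}\,T(e^{-tr^2})-\mathrm{Tr}\,e^{-tQ}.
$$

Jensen's inequality and (3) give

$$
\langle p|e^{-tQ}|p\rangle\ge e^{-t\langle p|Q|p\rangle}\ge e^{-tr^2}(1-Ct/k).
$$

Integrating against $\rho_k\,d\mu$ shows that the first sum is also $O\big(tk^{m-1}I(t)\big)$. Lastly, (3) gives $\mathrm{Tr}\,T(\Phi e^{-tr^2})=k^m\int\Phi e^{-tr^2}d\mu+O\big(k^{m-1}I(t)\big)$. Inserting these estimates in (16) proves (14).

To pass to the square root, define for real $y$

$$
\zeta(y)=\sqrt y+\frac1{2\sqrt\pi}\int_0^1\frac{e^{-ty}-1}{t^{3/2}}\,dt-\frac1{\sqrt\pi}.
$$

For $y\ge0$ this equals $-\frac1{2\sqrt\pi}\int_1^\infty t^{-3/2}e^{-ty}dt$. Hence $|\zeta(y)|\le Ce^{-y}$ on any half-line that is bounded below. We have $k\mathcal M\ge-C$ and $\mathrm{Str}\,1=0$, so

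$$
V_k=-\frac1{2\sqrt\pi}\int_0^k\frac{dt}{t^{3/2}}\,\mathrm{Str}\,e^{-t\mathcal M}+k^{-1/2}\,\mathrm{Str}\,\zeta(k\mathcal M).
$$

The last term is $O\big(k^{-1/2}Z(k)\big)$, and it contains any tachyonic contribution to $\mathrm{Im}\,V_k$. The leading term of (14), integrated over all $t>0$, gives $V_\infty$, because $\Gamma(7/2)/2\sqrt\pi=15/16$. The total error is therefore at most a constant times

$$
\frac1k\int_0^kt^{5/2}(1+t)I(t)\,dt+k^{7/2}I(k)+\int_k^\infty t^{5/2}I(t)\,dt .
$$

By (13), the first term is at most $Ck^{-1}\min(\sqrt k,1/d)$, and the other two are at most $Ck^{-1/2}e^{-kd^2/2}$. This proves (12).

## 6 Force at a Crossing

Return to the fibred case. The Gauss law of Sec. 4 requires at least $|\nu|$ quanta. Let $\mathcal U_k$ be $V_k$ plus the least energy of quanta with the required charge.

Fix $x$ with $d(x)>0$. Every quantum has energy at least $(d^2-C/k)^{1/2}$. On the other hand, (2) and (3) give $k^{-m}\mathrm{Tr}\,H^j\to\int\mathrm{tr}\,h^j\,d\mu$ for every $j$, and $h$ has eigenvalues $\pm r$. So for any $\varepsilon>0$, the number of levels of each sign with $|E|<d+\varepsilon$ is of order $k^m$. This is far more than $|\nu|=O(k^{m-4})$. Hence

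$$
k^{4-m}\,\mathcal U_k\to\mathcal U_\infty=V_\infty+q_\infty\,|\mathrm{Lk}(x)|\,d(x). \tag{17}
$$

Near a simple contact, write $d\mu=(2\pi)^{-4}d^8y\,d\mu_Y$, where $d^8y$ is the area element of $\iota(S)$. Then $V_\infty$ is a single-layer potential, and its kernel satisfies $\nabla^2\big(-\frac{15}{16}|x|^{-7}\big)=2\pi^4\delta^9(x)$. The jump relation [20] gives

$$
V_\infty(x_0+se)=V_\infty(x_0)+bs-\frac\kappa2|s|+o(s), \tag{18}
$$

with

$$
\kappa=-\frac18\int_Y\Phi\,d\mu_Y,\qquad b=-\frac{105}{16}\int_M\Phi\,\frac{e\cdot(z-x_0)}{|z-x_0|^9}\,d\mu .
$$

Here $Y$ is the fibre over the contact. The coefficient $\kappa$ is local. The coefficient $b$, which for flat branes must be put in by hand, is an integral over the whole configuration.

On $Y$ the matrix $\Pi$ acts in the tangent plane of $\iota(S)$. Choose the signs of the $f_j$ so that its Pfaffian there is $f_1f_2f_3f_4$. For oriented orthonormal coordinates $y$ on that plane,

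$$
dy_1\wedge\dots\wedge dy_8\wedge\frac{\omega^{m-4}}{(m-4)!}=\mathrm{Pf}\,\Pi\;\frac{\omega^m}{m!}.
$$

Therefore $q_\infty=\int_Yf_1f_2f_3f_4\,d\mu_Y$.

Suppose that the branes pass from $\mathrm{Lk}=0$ to $|\mathrm{Lk}|=1$. Near the contact $d=|s|$, so by (17) and (18) the slope of $\mathcal U_\infty$ jumps by $q_\infty-\kappa$. Factorizing $\Phi+8f_1f_2f_3f_4$, we find

$$
\begin{aligned}
q_\infty-\kappa=\frac18\int_Y&(f_1+f_2+f_3+f_4)(f_1+f_2-f_3-f_4)\\
&\times(f_1-f_2+f_3-f_4)(f_1-f_2-f_3+f_4)\,d\mu_Y .
\end{aligned} \tag{19}
$$

For $M=S$ we may order the eigenvalues as $f_1\ge f_2\ge f_3\ge f_4>0$. The created membrane then cancels the jump in the vacuum force **if and only if $f_1+f_4=f_2+f_3$ at the contact**. This is a supersymmetry condition, and it needs to hold at that one point only. The flat backgrounds with $f_1=f_2$ and $f_3=f_4$ solved in [7] are a special case.

We now evaluate $V_\infty$ for the spheres of Sec. 2, with $n=n'=k$ and radii $R_1$, $R_2$. All points of the axis are regular. Let $u$ and $v$ be the cosines of the polar angles, each distributed with density $\frac34(1-u^2)$ or $\frac34(1-v^2)$. Each copy of $\mathbb{CP}^3$ has $\mu$-volume $\frac16$.

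The commutators of the $G_a$ give $\Pi=2R_1^2\mathcal J_1+2R_2^2\mathcal J_2$, where $\mathcal J_a$ is an orthogonal complex structure on the tangent plane of sphere $a$. The two five-dimensional spaces share only the ninth axis. Hence $\mathrm{tr}\,\mathcal J_1\mathcal J_2=\mathrm{tr}(\mathcal J_1\mathcal J_2)^2=0$ and $\mathrm{tr}\,\mathcal J_1^2\mathcal J_2^2=\xi$, where $\xi=(1-u^2)(1-v^2)$. This gives $\Phi=-64R_1^4R_2^4(2-\xi)$, and

$$
\begin{gathered}
V_\infty(x)=\frac{15}{16}R_1^4R_2^4\int_{-1}^1\!\int_{-1}^1\frac{\xi(2-\xi)}{\Delta^{7/2}}\,du\,dv,\\
\Delta=R_1^2(1-u^2)+R_2^2(1-v^2)+(R_1u-R_2v-x)^2 .
\end{gathered} \tag{20}
$$

By (12), $V_k=k^2V_\infty+O(k^{3/2})$ uniformly on bounded parts of the axis. At each contact the eigenvalues are equal in pairs, so $\kappa=q_\infty=1$ and the total force is continuous. Its value depends on the radii, as two limits show.

First let $\delta=R_1-R_2\to0^+$. The jump relation is uniform in a smooth family of surfaces. So $V_\infty+\frac12|x-\delta|+\frac12|x+\delta|$ has an $x$-derivative that is jointly continuous near $x=\delta=0$. This derivative is odd in $x$, and hence tends to zero.

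The vacuum force therefore vanishes on the unlinked side $0<x<\delta$. Just beyond $x=\delta$ it is repulsive with unit strength, and the created membrane cancels it. With $e$ pointing to the linked side, $b\to-\frac12$. This is the potential of [5,7], obtained here with no choice of ordering and no bare term.

Next let $R_1\to\infty$ with $y=x-R_1$ fixed. Only the region near $u=1$ contributes. Put $\rho=R_1\sqrt{1-u^2}$ there. Then $\Delta\to\rho^2+w^2$ with $w^2=R_2^2(1-v^2)+(R_2v+y)^2$, and the bound $\Delta\ge\rho^2+R_2^2(1-v^2)$ justifies taking the limit under the integral. Using $\int_0^\infty\rho^3(\rho^2+w^2)^{-7/2}d\rho=2/(15w^3)$ and Newton's shell theorem in five dimensions,

$$
V_\infty\to\frac{R_2^4}{4}\int_{-1}^1\frac{1-v^2}{w^3}\,dv=\frac{R_2^4}{3\max(R_2,|y|)^3}.
$$

Now the vacuum force vanishes on the linked side $|y|<R_2$, which corresponds to $b=+\frac12$. The total force is one membrane tension on both sides of the contact.

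The two limits have the same local zero mode and opposite values of $b$. The linear term in the potential is therefore not determined by the physics at the crossing.

## 7 Remarks

We close with some comments on the scope of these results.

1. Eqs. (5), (8) and (12) are statements about the finite matrices (1) and (11). Their physical use assumes the quadratic approximation for the off-diagonal block and, for the potential, the quasi-static approximation of [12]. Closed branes are not static solutions, and we have not estimated higher loops.

2. For general shapes we do not locate the individual level crossings inside the window of width $O(k^{-1/2})$ where (7) fails. The forces in Sec. 6 are derivatives of the limiting potential, so they describe averages over distances much larger than $k^{-1/2}$. For the two spheres, (4) locates every crossing on the axis exactly.

3. Formula (8) does not require the fibred structure. It gives $\nu=0$ whenever $m<4$, so two membranes, for example, create nothing. For $m>4$ it includes the lower brane charges induced by flux and curvature.

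4. We have not treated non-regular contacts, where the rank of $dz$ drops below 8 and (13) can fail. Transverse five-branes also lie outside our setting.
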